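# Exact robust $H_2$ analysis for unstructured time-varying uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize exactly the worst-case output variance of a linear system that is driven by white noise and is in feedback with one causal, linear, time-varying contraction. The known multiplier conditions for this robust $H_2$ problem give only upper bounds. We adapt the moment argument of [1] to the second moment matrix of the memory of the uncertainty. This yields a dissipation inequality whose storage function depends on the eigenvalues of that matrix, and a necessary and sufficient hierarchy of linear matrix inequalities (LMIs). We also show that periodic uncertainties of polynomial period are nearly worst, and that approximating the worst-case variance is NP-complete.

**Index terms:** robust $H_2$ performance, time-varying uncertainty, moment relaxations, linear matrix inequalities

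## I. Introduction and problem statement

Robust $H_2$ analysis asks how large the output variance of a noise-driven system can become when part of its dynamics is known only through a norm bound. This question arises in certifying LQG designs, which carry no robustness guarantee by themselves [2]. For the energy gain, the corresponding question is answered exactly by a scaled small-gain test [3], [4]. For the variance, three decades of work have produced upper bounds. This article gives an exact answer for the basic model of one causal time-varying uncertainty.

We consider the plant
$$
\begin{pmatrix}x(t+1)\\ p(t)\\ z(t)\end{pmatrix}=
\begin{pmatrix}A&B_q&B_w\\ C_p&D_{pq}&D_{pw}\\ C_z&D_{zq}&D_{zw}\end{pmatrix}
\begin{pmatrix}x(t)\\ q(t)\\ w(t)\end{pmatrix},\qquad x(0)=0, \tag{1}
$$
in feedback with $q=\Delta p$. The matrix $A$ is Schur stable, and $w(t)\in\mathbb R^{n_w}$ is zero-mean white noise with identity covariance. The uncertainty $\Delta$ is any causal linear operator on $\ell_2(\mathbb N_0,\mathbb R^m)$ with $\|\Delta\|\le1$. Rectangular uncertainties are covered by padding $p$ or $q$.

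Let $M=(M_{ij})_{i,j=1}^2$ be the operator $(q,w)\mapsto(p,z)$. We assume $\|M_{11}\|<1$, which is the exact condition for robust stability. The closed loop from $w$ to $z$ is
$$
T(M,\Delta)=M_{22}+M_{21}\Delta(I-M_{11}\Delta)^{-1}M_{12}.
$$
Our aim is to determine
$$
J=\sup_\Delta\ \limsup_{N\to\infty}\frac1N\sum_{t=0}^{N-1}\mathbb E\|z(t)\|^2. \tag{2}
$$

Gramlich, Yan, Scherer and Ebenbauer [1] evaluate the same average cost under distributional uncertainty in three steps. They average second moments over time, realize every feasible moment matrix by a stationary process, and dualize to a dissipation inequality.

Applied to the moments of $(x,q,w)$, these steps only bound $J$. The resulting constraint $\mathbb E\|q\|^2\le\mathbb E\|p\|^2$ lets the uncertainty merge many weak, independent signals into one strong signal, which a linear contraction cannot do. We therefore apply the three steps to the second moment matrix of the signals stored inside $\Delta$. This matrix has unbounded size, and we average its eigenvalue distribution instead of its entries.

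## II. Related work

Upper bounds on the robust $H_2$ cost go back to Stoorvogel [5] and to Zhou, Glover, Bodenheimer and Doyle [6]. They were refined with dynamic multipliers for time-invariant uncertainty in [7]. A discrete-time treatment of unstructured causal uncertainty is given in [8].

Paganini [9] obtained convex conditions that become necessary when white noise is replaced by a set of deterministic signals and noncausal uncertainties are admitted. For stochastic noise they are conservative [10], [11]. The survey [12] compares these approaches, and [13] is a recent state-space treatment. Exact results exist when the norm bound is replaced by a constraint on probability laws, such as a relative entropy bound [14] or a Wasserstein bound [1]. We know of no earlier exact characterization of (2), and of no earlier algorithm that approximates it to a prescribed accuracy.

Besides the scheme of [1], we use several established ideas. Gram matrices serve as primal variables for the energy gain in [15]. The inequalities in Definition 1 are the interpolation conditions for triangular contractions [16]. The function $\xi_\sigma$ below is Krein's spectral shift function [17]. Lemma 3 is a block Lanczos compression [18], and Theorem 5 uses Maurey's sampling argument. NP-hardness of robustness analysis is classical for many uncertain parameters [19], whereas Theorem 6 concerns a single full block.

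## III. Contributions

1. We characterize $J$ by a dissipation inequality over time windows, with a storage function $\operatorname{tr}f(\Omega)$ given by one convex scalar function $f$. The only error is an explicit term of order $1/L$ in the window length $L$, and it vanishes for static plants (Theorem 3).
2. We derive a hierarchy of LMIs that is necessary and sufficient for $J<\gamma$ (Theorem 4). It extends to convex synthesis of robust estimators (Corollary 1).
3. We prove that a periodic uncertainty of period $O(\epsilon^{-5})$ comes within $\epsilon$ of $J$. The constant is polynomial in $m$ and two plant norms (Theorem 5).
4. We prove that approximating $J$ is NP-complete (Theorem 6). Hence no exact test runs in polynomial time unless P = NP.

## IV. Preliminaries

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and trace norms, and $s_+=\max\{s,0\}$. Functions of symmetric matrices are defined through their eigenvalues.

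Let $M(\ell)$ be the impulse response of (1). Throughout, we fix numbers
$$
\kappa\ge1+\frac{\|M\|}{1-\|M_{11}\|},\qquad h\ge\sum_{\ell\ge1}\ell\,\|M(\ell)\|_* . \tag{3}
$$
For every $G$ with $\|G\|\le\|M\|$ and $\|G_{11}\|\le\|M_{11}\|$, and every contraction $\Delta$, we then have
$$
\|(I-G_{11}\Delta)^{-1}G_{12}\|\le\kappa,\qquad
\|G_{21}(I-\Delta G_{11})^{-1}\|\le\kappa,\qquad
\|T(G,\Delta)\|\le\kappa^2. \tag{4}
$$

**Theorem 1** ([20, Section 2.C]). *Let $\alpha,\beta\in\mathbb R^d$ be nonnegative and nonincreasing, with $\sum_{l\le j}\alpha_l\le\sum_{l\le j}\beta_l$ for all $j$. Then $\alpha$ is a convex combination of vectors $\Pi\beta$, where each $\Pi$ is a zero-one matrix with at most one nonzero entry in each row and column.*

For a symmetric polynomial matrix $H(y)$, let $\mathcal Q_D(H)$ be the set of finite sums $\sum_iB_i^\top\operatorname{diag}(1,H)B_i$, where the $B_i$ are polynomial matrices of degree at most $D$. Membership in $\mathcal Q_D(H)$ is an LMI condition on the coefficients.

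**Theorem 2** ([21]). *Let $H$ be block diagonal, with one block equal to $R-\|y\|^2$. If a symmetric polynomial matrix $F$ is positive definite on $\{y:H(y)\succeq0\}$, then $F\in\mathcal Q_D(H)$ for some $D$.*

**Lemma 1.** *There is an absolute constant $c$ with the following property. Every nondecreasing $g:[0,\kappa^2]\to[0,1]$ is within $c\kappa^2/K$ in $L^1$ of a polynomial of degree less than $K$ that maps $[0,\kappa^2]$ into $[0,1]$.*

*Proof.* Substitute $\lambda=\kappa^2(1+\cos\theta)/2$. The resulting even function of $\theta$ has variation at most $2$ over a period. Convolve it with a Jackson kernel [22], that is, an even, nonnegative trigonometric polynomial of degree less than $K$ with integral one and first absolute moment $O(1/K)$. The result is a polynomial in $\cos\theta$ with values in $[0,1]$, and its $L^1$ error is $O(1/K)$. Finally, $|d\lambda|\le\kappa^2d\theta/2$. ∎

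## V. Robust performance analysis

We first pass to finite horizons. Let $M^{[N]}$ be the matrix of (1) on the times $0,\dots,N-1$. If $L$ divides $N$, let $M^{[N,L]}$ be the corresponding matrix when the plant state is reset to zero every $L$ steps. It is the block diagonal part of $M^{[N]}$, so (4) applies to both matrices. Define
$$
V(N)=\max_\Delta\|T(M^{[N]},\Delta)\|_F^2,\qquad
V_L(N)=\max_\Delta\|T(M^{[N,L]},\Delta)\|_F^2,\qquad
J_L=\sup_{n}\frac{V_L(nL)}{nL}.
$$
The maxima run over all block lower triangular contractions of size $mN$. Only the plant is reset, while the uncertainty keeps its memory.

**Lemma 2.** *We have $J=\sup_NV(N)/N$. Repeating a maximizer for $V(N)$ periodically gives a cost of at least $V(N)/N$ in (2). Moreover, if $L$ divides $N$,*
$$
|V(N)-V_L(N)|\le2\kappa^4hN/L,\qquad |J-J_L|\le2\kappa^4h/L .
$$

The proof is deferred to Appendix A.

Fix $L$, and put $G=M^{[L]}$ and $e=n_wL$. We describe the signals between two resets by their coefficients with respect to $d$ past and $e$ present noise samples.

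**Definition 1.** Let $d\ge0$, let $\Omega\in\mathbb R^{d\times d}$ be symmetric, and let $Q\in\mathbb R^{mL\times(d+e)}$. Put
$$
P=G_{11}Q+\begin{pmatrix}0&G_{12}\end{pmatrix},\qquad
Z=G_{21}Q+\begin{pmatrix}0&G_{22}\end{pmatrix},
$$
$$
\Omega(t)=\operatorname{diag}(\Omega,0)+\sum_{s=0}^{t-1}\big(P_s^\top P_s-Q_s^\top Q_s\big),\qquad \Omega^+=\Omega(L),
$$
where $P_s$ and $Q_s$ are the block rows for time $s$. The pair $\sigma=(\Omega,Q)$ is a *window of dimension $d$* if $0\preceq\Omega(t)\preceq\kappa^2I$ for $t=0,\dots,L$.

The matrix $\Omega(t)$ records the energy that has entered the uncertainty and has not yet left it. A constant multiplier accounts only for its trace. For a function $f$ on $[0,\kappa^2]$ with $f(0)=0$, define
$$
u_L(f)=\frac1L\sup_\sigma\Big(\|Z\|_F^2+\operatorname{tr}f(\Omega^+)-\operatorname{tr}f(\Omega)\Big), \tag{5}
$$
where the supremum runs over windows of all dimensions.

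We also need the spectral shift of a window,
$$
\xi_\sigma(\lambda)=\#\{\text{eigenvalues of }\Omega^+\text{ above }\lambda\}-\#\{\text{eigenvalues of }\Omega\text{ above }\lambda\},\qquad\lambda>0 .
$$
Both $P^\top P$ and $Q^\top Q$ have rank at most $mL$. Weyl's inequalities therefore give the first of the relations
$$
|\xi_\sigma|\le mL,\qquad
\operatorname{tr}f(\Omega^+)-\operatorname{tr}f(\Omega)=\int_0^{\kappa^2}f'\xi_\sigma\,d\lambda . \tag{6}
$$
The second holds for Lipschitz $f$ with $f(0)=0$, by integrating $f'$ up to each eigenvalue. We abbreviate
$$
\varphi_\sigma(\lambda)=\operatorname{tr}(\Omega^+-\lambda I)_+-\operatorname{tr}(\Omega-\lambda I)_+=\int_\lambda^{\kappa^2}\xi_\sigma(s)\,ds .
$$

As in [1], exactness follows from two propositions. The first extracts moments from an uncertainty, and the second builds an uncertainty from moments.

**Proposition 1.** *For every $n$ there are windows $\sigma_1,\dots,\sigma_n$ such that*
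$$
\sum_j\|Z_j\|_F^2=V_L(nL),\qquad
\sum_j\big(\operatorname{tr}f(\Omega_j^+)-\operatorname{tr}f(\Omega_j)\big)\ge0
$$
*for all $f\ge0$ with $f(0)=0$. In particular, $J_L\le u_L(f)$ for all such $f$.*

*Proof.* Connect a maximizer for $V_L(nL)$ to the reset plant. Then $p$, $q$ and $z$ are linear functions of $w\in\mathbb R^{ne}$. For each $t$, the quadratic form
$$
w\mapsto\sum_{s<t}\big(\|p(s)\|^2-\|q(s)\|^2\big)
$$
is nonnegative, because $\Delta$ is a causal contraction. By (4), it is at most $\kappa^2\|w\|^2$.

At $t=(j-1)L$ this form depends only on the first $d=(j-1)e$ entries of $w$. Let $\Omega_j$ be its matrix. During the next $L$ steps, $q$ depends only on the first $d+e$ entries. Let $Q_j$ be the matrix of this dependence.

Since the plant is reset, $P_j$ and $Z_j$ from Definition 1 are the coefficient matrices of $p$ and $z$. Hence $\sigma_j=(\Omega_j,Q_j)$ is a window, and the first identity holds. Moreover $\Omega_{j+1}=\Omega_j^+$ and $\Omega_1$ is empty, so the second sum telescopes to $\operatorname{tr}f(\Omega_n^+)\ge0$. Adding the two relations gives $V_L(nL)\le nL\,u_L(f)$. ∎

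**Proposition 2.** *Let $\sigma_1,\dots,\sigma_n$ be arbitrary windows, and define their deficit by*
$$
\eta=\max_{0\le\lambda\le\kappa^2}\Big(-\sum_i\varphi_{\sigma_i}(\lambda)\Big).
$$
*Then, for every $k\in\mathbb N$,*
$$
V_L(knL)\ge k\sum_i\|Z_i\|_F^2-\kappa^2\Big(k\eta+\sum_i\operatorname{tr}\Omega_i\Big). \tag{7}
$$

*Proof.* Note that $\eta\ge0$, since $\varphi_\sigma(\kappa^2)=0$.

**Step 1:** A window defines a contractive system with a memory $\mu$.

Put $\Xi_t=\Omega(t)^{1/2}$. Then $Q_t^\top Q_t+\Xi_{t+1}^2=P_t^\top P_t+\Xi_t^2$. Hence there are contractions $W_t$ with
$$
W_t\begin{pmatrix}P_t\\ \Xi_t\end{pmatrix}=\begin{pmatrix}Q_t\\ \Xi_{t+1}\end{pmatrix}.
$$
Connect $G$ to the system
$$
\begin{pmatrix}q(t)\\ \mu(t+1)\end{pmatrix}=W_t\begin{pmatrix}p(t)\\ \mu(t)\end{pmatrix},\qquad
\mu(0)=\begin{pmatrix}\mu_{\rm in}\\0\end{pmatrix},\quad\mu_{\rm in}\in\mathbb R^d .
$$
Because $\|G_{11}\|<1$, this loop has a unique solution, which is linear in $(\mu_{\rm in},w)$.

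For $\mu_{\rm in}=\Omega^{1/2}\zeta$, let $b$ be the stacked vector $(\zeta,w)$. The solution is then $q=Qb$, $z=Zb$ and $\mu(t)=\Xi_tb$. If $b$ has second moment matrix $I$, we obtain
$$
\mathbb E\|z\|^2=\|Z\|_F^2,\qquad\mathbb E\,\mu(L)\mu(L)^\top=\Omega^+ . \tag{8}
$$
By linearity, (8) holds whenever $(\mu_{\rm in},w)$ has second moment matrix $\operatorname{diag}(\Omega,I)$.

**Step 2:** The windows combine into a round of $nL$ steps.

Run the $n$ systems one after another, each on its own part of a common memory. Suppose the memory initially has second moment matrix $\Omega^{\rm in}=\operatorname{diag}(\Omega_1,\dots,\Omega_n)$ and is uncorrelated with the noise of the round.

The plant is reset between windows, so different windows process uncorrelated variables. By (8), the round produces the expected output energy $\sum_i\|Z_i\|_F^2$. It ends with the second moment matrix $\Omega^{\rm out}=\operatorname{diag}(\Omega_1^+,\dots,\Omega_n^+)$.

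**Step 3:** Random mixing makes the moments stationary.

Let $\alpha$ and $\beta$ list the eigenvalues of $\Omega^{\rm in}$ and $\Omega^{\rm out}$ in nonincreasing order, with $\alpha$ padded by zeros. For each $j$, the definition of $\eta$ at $\lambda=\beta_j$ gives
$$
\sum_{l\le j}\alpha_l\le j\beta_j+\sum_l(\alpha_l-\beta_j)_+
\le j\beta_j+\sum_l(\beta_l-\beta_j)_++\eta=\sum_{l\le j}\beta_l+\eta .
$$
Let $v$ be a unit eigenvector of $\Omega^{\rm out}$ for $\beta_1$. Apply Theorem 1 in the two eigenbases, with $\beta_1$ increased by $\eta$. We obtain a random contraction $\Pi$, with finitely many values, such that
$$
\mathbb E\,\Pi(\Omega^{\rm out}+\eta vv^\top)\Pi^\top=\Omega^{\rm in}.
$$

Now run $k$ rounds, starting from a memory $\mu_0\sim\mathcal N(0,\Omega^{\rm in})$. After round $j$, replace the memory $\mu$ by $\Pi_j(\mu+\sqrt\eta\,s_jv)$. Here $\Pi_j$ is a copy of $\Pi$ and $s_j$ is a fair random sign. The variables $w$, $\mu_0$, $\Pi_j$ and $s_j$ are all independent. By induction, every round meets the hypothesis of Step 2. The expected output energy is therefore $k\sum_i\|Z_i\|_F^2$.

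**Step 4:** We remove the initial memory and the injected signs.

Condition on all $\Pi_j$. The output is linear in the independent, zero-mean variables $w,\mu_0,s_1,\dots,s_k$, so its expected energy is the sum of their separate contributions.

Without $\mu_0$ and the $s_j$, the map from $p$ to $q$ is a causal linear contraction $\Delta$, since every update is contractive. Thus $w$ contributes at most $V_L(knL)$.

A vector $\iota$ placed in the memory changes the feedback to $q=\Delta p+q^0$ with $\|q^0\|\le\|\iota\|$. By (4), it produces an output of norm at most $\kappa\|\iota\|$. Hence $\mu_0$ contributes at most $\kappa^2\operatorname{tr}\Omega^{\rm in}$, and each $s_j$ at most $\kappa^2\eta$. Averaging over the $\Pi_j$ proves (7). ∎

Let $\mathcal F$ be the set of convex, nondecreasing, $\kappa^2$-Lipschitz functions on $[0,\kappa^2]$ with $f(0)=0$.

**Theorem 3** (Exact dissipation inequality). *For every $L$ we have $J_L=\min_{f\in\mathcal F}u_L(f)$. That is, $J_L\le\gamma$ if and only if some $f\in\mathcal F$ satisfies*
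$$
\operatorname{tr}f(\Omega^+)-\operatorname{tr}f(\Omega)\le L\gamma-\|Z\|_F^2\qquad\text{for all windows}.
$$
*Consequently,*
$$
\Big|J-\min_{f\in\mathcal F}u_L(f)\Big|\le\frac{2\kappa^4h}{L},
$$
*and $J=\min_{f\in\mathcal F}u_1(f)$ for static plants.*

*Proof.* By Proposition 1 and Lemma 2, it suffices to find $f\in\mathcal F$ with $u_L(f)\le J_L$.

Every probability measure $\nu$ on $[0,\kappa^2]$ defines a function $f_\nu(s)=\kappa^2\int(s-\lambda)_+\,d\nu(\lambda)$ in $\mathcal F$. For a finitely supported probability distribution $\pi$ on the set of windows, put
$$
\Psi(\nu,\pi)=\sum_\sigma\pi_\sigma\Big(\|Z_\sigma\|_F^2+\kappa^2\int\varphi_\sigma\,d\nu\Big).
$$
Then $\sup_\pi\Psi(\nu,\pi)=L\,u_L(f_\nu)$.

If $\pi$ has rational weights, it is the uniform distribution on a list $\sigma_1,\dots,\sigma_n$, possibly with repetitions. Dividing (7) by $kn$ and letting $k\to\infty$ gives
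$$
\min_\nu\Psi(\nu,\pi)=\frac1n\Big(\sum_i\|Z_i\|_F^2-\kappa^2\eta\Big)\le LJ_L .
$$
By continuity in the weights, $\min_\nu\Psi(\nu,\pi)\le LJ_L$ for every $\pi$.

The function $\Psi$ is affine in each argument and weak* continuous in $\nu$, and the measures $\nu$ form a compact convex set. Under these conditions, Fan's minimax theorem [23] gives $\min_\nu\sup_\pi\Psi=\sup_\pi\min_\nu\Psi\le LJ_L$. ∎

### A. Robust performance analysis by LMIs

The supremum in (5) involves windows of unbounded dimension. For polynomial $f$, a fixed dimension suffices.

**Lemma 3.** *For every window $\sigma$ and every $K\in\mathbb N$, there is a window $\tilde\sigma$ of dimension $mLK$ such that $\|\tilde Z\|_F=\|Z\|_F$ and*
$$
\int_0^{\kappa^2}g\,\xi_{\tilde\sigma}\,d\lambda=\int_0^{\kappa^2}g\,\xi_\sigma\,d\lambda
$$
*for all polynomials $g$ of degree less than $K$.*

*Proof.* Write $Q=(Q^{\rm old}\ \ Q^{\rm new})$, where $Q^{\rm old}$ has $d$ columns. Put
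$$
\bar\Omega=\operatorname{diag}(\Omega,0),\qquad
Y=\begin{pmatrix}Q^{\rm old}&Q^{\rm new}\\0&I\end{pmatrix}.
$$
Then $Z=(G_{21}\ \ G_{22})Y$ and $\Omega^+=\bar\Omega+Y^\top CY$, where $C$ depends only on $G$. Expand the powers of $\Omega^+$ and use cyclicity of the trace. This shows that $\|Z\|_F^2$ and the numbers $\operatorname{tr}(\Omega^+)^j-\operatorname{tr}\Omega^j$, $1\le j\le K$, are determined by the matrices
$$
Y\bar\Omega^iY^\top,\qquad0\le i<K. \tag{9}
$$

Let the columns of $E$ be an orthonormal basis of the space spanned by the columns of $\Omega^i(Q^{\rm old})^\top$, $0\le i<K$. This space has dimension at most $mLK$. Put
$$
\tilde\Omega=E^\top\Omega E,\qquad\tilde Q=(Q^{\rm old}E\ \ Q^{\rm new}).
$$
Then $\tilde\Omega(t)=\operatorname{diag}(E,I)^\top\Omega(t)\operatorname{diag}(E,I)$, so $(\tilde\Omega,\tilde Q)$ is a window.

By induction on $i$, we have $E\tilde\Omega^iE^\top(Q^{\rm old})^\top=\Omega^i(Q^{\rm old})^\top$ for $i<K$. Hence the matrices (9) are unchanged, and (6) gives the claim. Padding with zeros raises the dimension to exactly $mLK$. ∎

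Fix $d=mLK$, and let $y$ collect the entries of $(\Omega,Q)$. Every window satisfies $Q^\top Q\preceq\bar\Omega+P^\top P$, and so
$$
\|Q\|\le\kappa+\|M_{11}\|\|Q\|+\|M\| .
$$
By (3), this implies $\|Q\|\le2\kappa^2$ and $\|y\|^2\le5d\kappa^4$. Thus the windows of dimension $d$ form the set $\{y:H(y)\succeq0\}$, where $H$ is block diagonal with the blocks
$$
\Omega(t),\quad\kappa^2I-\Omega(t)\quad(0\le t\le L),\qquad5d\kappa^4-\|y\|^2 .
$$
We seek a number $\gamma_0$ and a polynomial $f$ of degree at most $K$ such that
$$
f(0)=0,\qquad f\in\mathcal Q_D\big(\lambda(\kappa^2-\lambda)\big),\qquad\gamma_0+2\kappa^4h/L<\gamma, \tag{10a}
$$
$$
L\gamma_0-\operatorname{tr}f(\Omega^+)+\operatorname{tr}f(\Omega)-\|Z\|_F^2\in\mathcal Q_D(H). \tag{10b}
$$
For fixed $L$, $K$ and $D$, these conditions are LMIs.

**Theorem 4** (Necessary and sufficient LMIs). *For all $L$ and $K$ there is a polynomial $f$ of degree at most $K$, nonnegative on $[0,\kappa^2]$ and with $f(0)=0$, such that*
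$$
J_L\le u_L(f)\le J_L+cm\kappa^4/K. \tag{11}
$$
*Moreover, $J<\gamma$ if and only if (10) is feasible for some $L$, $K$ and $D$.*

*Proof.* Let $f_*\in\mathcal F$ be optimal in Theorem 3. Let $g$ approximate $f_*'/\kappa^2$ as in Lemma 1, and put $f(s)=\kappa^2\int_0^sg$. Then $\|f'-f_*'\|_{L^1}\le c\kappa^4/K$, so (6) and Proposition 1 give (11).

Suppose (10) is feasible. Then $f\ge0$ on $[0,\kappa^2]$, and the expression in (10b) is nonnegative on all windows of dimension $mLK$. Lemma 3 gives $u_L(f)\le\gamma_0$. Proposition 1 and Lemma 2 now give $J<\gamma$.

Conversely, let $J<\gamma$. Choose $L$ and $K$ with $J+4\kappa^4h/L+cm\kappa^4/K<\gamma$, and take $f$ from (11). By Lemma 2, we can choose $\gamma_0$ with
$$
u_L(f)<\gamma_0<\gamma-2\kappa^4h/L .
$$
The expression in (10b) is then positive on all windows, so Theorem 2 gives (10b) for large $D$. By the Markov–Lukács theorem, every polynomial that is nonnegative on $[0,\kappa^2]$ equals $s_1+\lambda(\kappa^2-\lambda)s_2$ with sums of squares $s_1,s_2$. This gives (10a) for large $D$. ∎

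### B. Periodic worst-case uncertainties

A nearly worst uncertainty might store signals for an arbitrarily long time. The next result shows that this is never necessary.

**Theorem 5.** *For every $L\in\mathbb N$ and $N=L^5$,*
$$
\frac{V(N)}N\le J\le\frac{V(N)}N+\frac{\kappa^4\big(4h+(2+2c)m\big)}{L}. \tag{12}
$$
*In particular, an $N$-periodic uncertainty attains $J$ up to the last term.*

*Proof.* The first inequality is part of Lemma 2. For the second, fix $n_0$ and take the $n_0$ windows of Proposition 1. Their mean output energy is $\bar r=V_L(n_0L)/n_0$. Their mean spectral shift $\bar\xi$ satisfies $\int_\lambda^{\kappa^2}\bar\xi\ge0$ for all $\lambda$, as we see by taking $f(s)=(s-\lambda)_+$.

**Step 1:** Sampling.

Draw $n$ of these windows independently and uniformly. Their deficit satisfies
$$
\frac\eta n\le\Big\|\frac1n\sum_i\xi_{\sigma_i}-\bar\xi\Big\|_{L^1}.
$$
By (6), the function inside the norm has mean zero and standard deviation at most $mL/\sqrt n$ at each $\lambda$. Thus $\mathbb E\,\eta/n\le mL\kappa^2/\sqrt n$. Consequently, some sample satisfies
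$$
\frac1n\Big(\sum_i\|Z_i\|_F^2-\kappa^2\eta\Big)\ge\bar r-\frac{mL\kappa^4}{\sqrt n}.
$$

**Step 2:** Compression.

Replace each sampled window as in Lemma 3. This preserves $\|Z_i\|_F$ and ensures $\operatorname{tr}\tilde\Omega_i\le mLK\kappa^2$.

The difference $\xi_{\tilde\sigma}-\xi_\sigma$ is bounded by $2mL$ and is orthogonal to all polynomials of degree less than $K$. Lemma 1, applied to the indicator function of $(\lambda,\kappa^2]$, gives
$$
|\varphi_{\tilde\sigma}(\lambda)-\varphi_\sigma(\lambda)|\le2cmL\kappa^2/K\qquad\text{for all }\lambda .
$$
So $\eta/n$ increases by at most this amount.

**Step 3:** Realization.

Proposition 2 for the compressed sample yields
$$
\frac{V_L(knL)}{knL}\ge\frac{\bar r}{L}-m\kappa^4\Big(\frac1{\sqrt n}+\frac{2c}K+\frac Kk\Big).
$$
Choose $K=L$ and $n=k=L^2$, and take the supremum over $n_0$. This gives $V_L(N)/N\ge J_L-(2+2c)m\kappa^4/L$. The two estimates of Lemma 2 turn this into (12). ∎

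## VI. Robust synthesis

Suppose that $(C_z,D_{zq},D_{zw})$ depends affinely on a design parameter $\theta$ in a polytope $\Theta$. This covers robust estimation with a finite impulse response filter: the delayed measurements are included in $x$, the filter taps form $\theta$, and $z$ is the estimation error. Choose $\kappa$ and $h$ to be valid for all $\theta\in\Theta$.

**Corollary 1.** *There is $\theta\in\Theta$ with $J(\theta)<\gamma$ if and only if, for some $L$, $K$ and $D$, the conditions $\theta\in\Theta$, (10a) and*
$$
\begin{pmatrix}
L\gamma_0-\operatorname{tr}f(\Omega^+)+\operatorname{tr}f(\Omega)&(\operatorname{vec}Z)^\top\\
\operatorname{vec}Z&I
\end{pmatrix}\in\mathcal Q_D(H)
$$
*are feasible. These are LMIs jointly in $(\theta,f,\gamma_0)$, and every solution satisfies $J(\theta)<\gamma$.*

*Proof.* The matrix $H$ does not depend on $\theta$, and $Z$ is affine in $\theta$. By the Schur complement, the displayed matrix is positive (semi)definite exactly when the expression in (10b) is positive (nonnegative). The proof of Theorem 4 therefore applies, with Theorem 2 used for this matrix. ∎

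## VII. Relation to maximum cuts

We now show that the hierarchy cannot be replaced by an efficient test. Take a simple graph on the vertices $1,\dots,m$, with $m\ge2$ and maximum cut size $\operatorname{mc}$. Put
$$
\Lambda=\operatorname{diag}(1,\dots,m),\qquad\varepsilon=\frac1{8m^6},\qquad
\Gamma_{ij}=\begin{cases}|i^2-j^2|&\text{if }\{i,j\}\text{ is an edge},\\0&\text{otherwise}.\end{cases}
$$
Consider the static plant
$$
p=\Lambda w,\qquad z=\Lambda q+\varepsilon\Lambda^{-1}\Gamma\Lambda^{-1}w . \tag{13}
$$
It satisfies (3) with $\kappa=m+2$ and $h=0$. Let $J_0=\sum_ii^4+\varepsilon^2\|\Lambda^{-1}\Gamma\Lambda^{-1}\|_F^2$.

**Proposition 3.** *For the plant (13), we have $|J-J_0-4\varepsilon^2\operatorname{mc}|\le\varepsilon^2$.*

The proof is deferred to Appendix B.

**Theorem 6.** *The following promise problem is NP-complete. The input consists of a rational plant (1), a rational $\gamma$, and integers $\kappa$, $h$ and $1/\epsilon$ written in unary, where $\kappa$ and $h$ satisfy (3). The task is to distinguish $J\ge\gamma+\epsilon$ from $J\le\gamma$. Hardness already holds for static plants with $M_{11}=0$.*

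*Proof.* Deciding whether $\operatorname{mc}\ge b$ is NP-hard [24]. Proposition 3 reduces this to our problem, with $\gamma=J_0+\varepsilon^2(4b-3)$ and $\epsilon=2\varepsilon^2$.

For membership, choose a polynomially bounded $L$ that makes the last term in (12) at most $\epsilon/2$, and put $N=L^5$. A witness is a rational block lower triangular contraction $\Delta$ with $\|T(M^{[N]},\Delta)\|_F^2>N\gamma$. This can be checked exactly in polynomial time. By Lemma 2, no witness exists if $J\le\gamma$.

If $J\ge\gamma+\epsilon$, then $V(N)/N\ge\gamma+\epsilon/2$. For $G=M^{[N]}$ we have
$$
T(G,\Delta)-T(G,\Delta')=G_{21}(I-\Delta G_{11})^{-1}(\Delta-\Delta')(I-G_{11}\Delta')^{-1}G_{12}.
$$
By (4), the function $\|T(G,\Delta)\|_F^2/N$ is therefore $2m\kappa^4$-Lipschitz in $\Delta$ for the operator norm. Shrinking a maximizer slightly and rounding its entries gives a witness of polynomial length. ∎

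## VIII. Example

If $M_{11}=0$ and $M_{22}=0$, an optimal storage function can be written down. Let $a_i$ and $b_i$, $1\le i\le mL$, be the squared singular values of $G_{21}$ and $G_{12}$ in nonincreasing order, padded with zeros. Put $a_{mL+1}=0$. We claim that
$$
J_L=\frac1L\sum_ia_ib_i,\qquad\text{certified by}\quad f(s)=\sum_j(a_j-a_{j+1})(s-b_j)_+ . \tag{14}
$$

For the lower bound, let $\Delta$ store $L$ samples and release them during the next $L$ steps, after a rotation that aligns the singular vectors.

For the upper bound, let $Q^{(j)}$ consist of the components of $Q$ along the first $j$ right singular vectors of $G_{21}$. Put $Y=\operatorname{diag}(\Omega,G_{12}^\top G_{12})$ and $Y_j=Y-Q^{(j)\top}Q^{(j)}$, so that $Y_j\succeq\Omega^+\succeq0$. The eigenvalue counting functions of $Y$ and $Y_j$ differ by at most $j$. Splitting their integrals at $b_j$ gives
$$
\|Q^{(j)}\|_F^2=\operatorname{tr}Y-\operatorname{tr}Y_j
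\le jb_j+\operatorname{tr}(Y-b_jI)_+-\operatorname{tr}(\Omega^+-b_jI)_+
=\sum_{i\le j}b_i-\varphi_\sigma(b_j).
$$
Summing with the weights $a_j-a_{j+1}$ gives $L\,u_L(f)\le\sum_ia_ib_i$, which proves (14).

For a static plant with $a_i=b_i=1/i$, we obtain $J<\pi^2/6$. The mean-square relaxation, which keeps only $\mathbb E\|q\|^2\le\mathbb E\|p\|^2$ on average, has the value $a_1\sum_ib_i\ge\log m$. Its conservatism is therefore unbounded.

For a dynamic example, take $p(t)=w(t)-w(t-1)$ and $z(t)=q(t)+q(t-1)$. Then $a_i=b_i$, and (14) gives
$$
J_L=\|G_{21}^\top G_{21}\|_F^2/L=6-5/L .
$$
Thus $J=6$, and the order $1/L$ in Theorem 3 cannot be improved. The value $6$ lies strictly between the two classical ones.

| Uncertainty model | Worst-case variance |
|---|---|
| Time-invariant $\Delta$, value $\lVert M_{21}M_{12}\rVert_2^2$ | 2 |
| Causal time-varying $\Delta$, value $J$ | 6 |
| Mean-square relaxation, value $\lVert M_{21}\rVert_\infty^2\lVert M_{12}\rVert_2^2$ | 8 |

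## IX. Conclusion

The robust $H_2$ cost for one causal time-varying block is governed by the eigenvalues of the second moment matrix of the block's memory. Averaging, stationary realization and duality then give an exact dissipation inequality, a complete LMI hierarchy, and the complexity of the problem.

The LMIs grow quickly, and we do not claim that they are practical for large plants. Nor do we claim that the exponent in Theorem 5 is optimal. Our results do not address several blocks, nonlinear uncertainties, or controllers that act on the uncertainty loop.

## Appendix

### A. Proof of Lemma 2

By causality,
$$
\sum_{t<N}\mathbb E\|z(t)\|^2=\|T(M^{[N]},\Delta^{[N]})\|_F^2,
$$
where $\Delta^{[N]}$ is the $N$-step section of $\Delta$. Hence $J\le\sup_NV(N)/N$.

Conversely, repeat a maximizer $\Delta_*$ for $V(N)$ along the diagonal. All operators in the loop are lower triangular with respect to blocks of $N$ steps. By time invariance of the plant, each diagonal block of the closed loop equals $T(M^{[N]},\Delta_*)$. Thus $V(nN)\ge nV(N)$, and the cost in (2) is at least $V(N)/N$. It follows that $J=\sup_NV(N)/N$, and that the supremum may be restricted to multiples of $L$.

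Now let $G=M^{[N]}$ and $G'=M^{[N,L]}$. Each of the fewer than $N/L$ resets removes at most $\ell$ blocks $M(\ell)$ from $G$. Hence $\|G-G'\|_*\le hN/L$. In the identity
$$
T(G,\Delta)-T(G',\Delta)=
\begin{pmatrix}G_{21}\Delta(I-G_{11}\Delta)^{-1}&I\end{pmatrix}(G-G')
\begin{pmatrix}\Delta(I-G_{11}'\Delta)^{-1}G_{12}'\\ I\end{pmatrix},
$$
both outer factors have norm at most $\kappa$ by (3). Writing $T$ and $T'$ for the two closed loops and using (4), we get
$$
\big|\|T\|_F^2-\|T'\|_F^2\big|\le\|T-T'\|_*\,\|T+T'\|\le2\kappa^4hN/L .
$$
Maximizing over $\Delta$, dividing by $N$, and taking the supremum over multiples of $L$ proves both estimates. ∎

### B. Proof of Proposition 3

Fix a horizon $N$ and a causal contraction $\Delta$. Order the coordinates by channel, so that $\Delta$ has lower triangular $N\times N$ blocks $\Delta_{ij}$. Write $U_i=\Delta_{ii}$. We use the normalized quantities
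$$
\tau(X)=\frac{\operatorname{tr}X}N,\qquad\langle X,Y\rangle=\tau(X^\top Y),\qquad|X|_2^2=\langle X,X\rangle,\qquad|X|_1=\frac{\|X\|_*}N .
$$
Sums over $i\sim j$ run over ordered pairs of adjacent vertices.

**Step 1:** We expand the cost.

Put
$$
r_i=1-\sum_j|\Delta_{ij}|_2^2,\qquad r_j'=1-\sum_i|\Delta_{ij}|_2^2 .
$$
These numbers are nonnegative, and both families sum to $r=\tau(I-\Delta^\top\Delta)$. Using $2i^2j^2=i^4+j^4-(i^2-j^2)^2$, we obtain
$$
\frac{\|T\|_F^2}N=J_0-\ell+2\varepsilon\sum_{i\sim j}\Gamma_{ij}\,\tau(\Delta_{ij}), \tag{15}
$$
where
$$
\ell=\frac12\sum_ii^4(r_i+r_i')+\frac12\sum_{i\ne j}(i^2-j^2)^2|\Delta_{ij}|_2^2 .
$$
With $\delta^2=\sum_{i\ne j}|\Delta_{ij}|_2^2$, we have $r+\delta^2\le2\ell$.

**Step 2:** We prove the upper bound.

Let $i\ne j$. Every block of the positive semidefinite matrix $I-\Delta^\top\Delta$ has $|\cdot|_1$-norm at most $r$. Its $(i,j)$ block is
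$$
-U_i^\top\Delta_{ij}-\Delta_{ji}^\top U_j-\sum_{k\ne i,j}\Delta_{ki}^\top\Delta_{kj},
$$
and the last sum has $|\cdot|_1$-norm at most $\delta^2$. Hence $|U_i^\top\Delta_{ij}+\Delta_{ji}^\top U_j|_1\le2\ell$. Also,
$$
|I-U_jU_j^\top|_1=1-|U_j|_2^2\le r+\delta^2\le2\ell .
$$
All blocks of $\Delta$ are contractions, so
$$
\tau(\Delta_{ji})\le\tau(\Delta_{ji}^\top U_jU_j^\top)+2\ell\le-\langle U_iU_j,\Delta_{ij}\rangle+4\ell .
$$

Put $\vartheta=4\varepsilon m^4=1/(2m^2)$. Since $\Gamma$ is symmetric with entries at most $m^2$,
$$
2\varepsilon\sum_{i\sim j}\Gamma_{ij}\,\tau(\Delta_{ij})
=\varepsilon\sum_{i\sim j}\Gamma_{ij}\big(\tau(\Delta_{ij})+\tau(\Delta_{ji})\big)
\le\varepsilon\sum_{i\sim j}\Gamma_{ij}\langle I-U_iU_j,\Delta_{ij}\rangle+\vartheta\ell .
$$
Insert this into (15), use $\ell\ge\frac12\sum_{i\sim j}\Gamma_{ij}^2|\Delta_{ij}|_2^2$, and complete the square in each $\Delta_{ij}$. This gives
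$$
\frac{\|T\|_F^2}N-J_0\le\frac{\varepsilon^2}{2(1-\vartheta)}\sum_{i\sim j}|I-U_iU_j|_2^2
\le\frac{\varepsilon^2}{1-\vartheta}\sum_{i\sim j}\big(1-\tau(U_iU_j)\big).
$$

We now use causality. The $U_i$ are lower triangular, so
$$
\tau(U_iU_j)=\frac1N\sum_tu_i(t)u_j(t),
$$
where $u_i(t)\in[-1,1]$ are their diagonal entries. The function $\sum_{i\sim j}(1-u_iu_j)$ is affine in each variable. Its maximum over the cube is therefore attained at a vertex and equals $4\operatorname{mc}$. Since $\operatorname{mc}\le m^2/4$, Lemma 2 gives
$$
J-J_0\le\frac{4\varepsilon^2\operatorname{mc}}{1-\vartheta}\le\varepsilon^2(4\operatorname{mc}+1).
$$

**Step 3:** We prove the lower bound.

Let $S$ be the diagonal sign matrix of a maximum cut. Put $X_{ij}=2\varepsilon/\Gamma_{ij}$ on the cut edges and $X_{ij}=0$ elsewhere. Then $X$ is symmetric, $SX+XS=0$ and $\|X\|\le2\varepsilon m$. Hence $(S+X)^2=I+X^2$, and the constant matrix
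$$
\Delta=(S+X)(I+X^2)^{-1/2}
$$
is orthogonal. It satisfies $\|\Delta-S-X\|\le\|X\|^2/2\le2\varepsilon^2m^2$.

Apply (15) with $N=1$ and $r=0$:
$$
J-J_0\ge\sum_{i\ne j}\Big(2\varepsilon\Gamma_{ij}\Delta_{ij}-\tfrac12(i^2-j^2)^2\Delta_{ij}^2\Big).
$$
With $X$ in place of $\Delta$, this sum equals $4\varepsilon^2\operatorname{mc}$. On a cut edge, $X_{ij}$ maximizes the summand, and on all other pairs $X_{ij}=0$. Replacing $X$ by $\Delta$ therefore lowers each summand by at most $4m^4\varepsilon^3+2m^8\varepsilon^4$. The total loss is at most $4m^6\varepsilon^3+2m^{10}\varepsilon^4<\varepsilon^2$. ∎
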